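\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\s}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\BInv}{\widetilde{\mathrm{Inv}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PR}{\mathbf{Pr}}
\newcommand{\mop}{\mathrm{mp}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\Vec}{\mathrm{Vec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\repname}{}
\newtheorem*{repinner}{\repname}
\newenvironment{reptheorem}[1]{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repinner}}{\end{repinner}}
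\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Invertible Tensor Categories over Commutative Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanford and Snyder classified the invertible fusion categories over a field $\bb K$ by $H^3(\bb K;\Gm)$. We extend their classification to every commutative ring $R$, without assuming semisimplicity. Up to Morita equivalence, invertible cp-rigid tensor categories over $R$ are classified by the torsion subgroup of the \'etale cohomology group $H^3(R;\Gm)$, and each class has a finite representative. The whole group $H^3(R;\Gm)$ classifies the invertible tensor categories that are \'etale locally Morita trivial. These are degree three analogues of theorems of Gabber and of Raeburn--Taylor. Over a field, we show that an invertible tensor category with enough compact projectives is Morita equivalent to a fusion category as soon as it has one nonzero finite dimensional object.
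\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Brauer group of a field $\bb K$ is $H^2(\bb K;\Gm)$. Over a commutative ring $R$ this statement separates into two. Gabber \cite{Gab} proved that Azumaya algebras account for exactly the torsion subgroup of the \'etale cohomology group $H^2(R;\Gm)$. Raeburn and Taylor \cite{RT} (see also \cite{HS}) proved that the whole group appears once one admits algebras that are neither unital nor finitely generated.

Sanford and Snyder \cite[Thm 5.9]{SS} raised the statement for fields by one categorical level. They showed that the Morita classes of invertible multi-fusion categories over $\bb K$ form the group $H^3(\bb K;\Gm)$, with explicit representatives $\Vec_{\bb L}^\omega(\Gal(\bb L/\bb K))$. The goal of this paper is to do the same for the two statements about rings.

We follow \cite{BJSS} and use the term \emph{tensor category} for any locally presentable $R$-linear monoidal category whose product is cocontinuous and linear in each variable. Morita equivalences are arbitrary invertible bimodule categories of the same kind. Let $\BInv(R)$ be the group of Morita classes of invertible tensor categories that become Morita trivial over an \'etale cover of $R$. To each such category we attach a Teichm\"uller class $t(\s C)\in H^3(R;\Gm)$.

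\begin{reptheorem}{Thm:Big}
For every commutative ring $R$, the map $t:\BInv(R)\to H^3(R;\Gm)$ is an isomorphism.
\end{reptheorem}

Local triviality is automatic under a mild rigidity assumption. A tensor category is \emph{cp-rigid} \cite{BJS} if it is generated by compact projective objects and these have left and right duals. It is \emph{finite} if its underlying category is the category of modules over an algebra that is finitely generated and projective over $R$. Let $\Inv(R)$ be the group of Morita classes of invertible cp-rigid tensor categories. Our main result computes this group.

\begin{reptheorem}{Thm:Main}
Let $R$ be a commutative ring. Every invertible cp-rigid tensor category over $R$ is \'etale locally Morita trivial, and $t$ restricts to an isomorphism
\[\Inv(R)\xrightarrow{\ \cong\ }H^3(R;\Gm)_{\mathrm{tors}}\,.\]
Every finite invertible tensor category is cp-rigid, and every class in $\Inv(R)$ has a finite representative.
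\end{reptheorem}

Semisimple categories are not enough here. For the coordinate ring of $\mathrm{SL}_2$ over $\bb C$ we find $\Inv(R)\cong\bb Q/\bb Z$, and no nontrivial class has a finite representative with semisimple geometric fibers (Example \ref{Eg:SL2}). Non-torsion classes also occur (Example \ref{Eg:Sphere}). Over a field, by contrast, the categories of Sanford and Snyder exhaust a class that is much larger than the cp-rigid one.

\begin{reptheorem}{Thm:Field}
Let $\s C$ be an invertible tensor category over a field $\bb K$. Suppose that $\s C$ has enough compact projectives and a nonzero finite dimensional object. Then $\s C$ is Morita equivalent to some $\Vec_{\bb L}^\omega(\Gal(\bb L/\bb K))$, and the class of $\omega$ in $H^3(\bb K;\Gm)$ is a complete Morita invariant.
\end{reptheorem}

One would like to remove the two remaining hypotheses from Theorem \ref{Thm:Field}. We have not been able to decide whether this is possible; see Remark \ref{Rem:Open}.

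The closest work after \cite{SS} is by D\'ecoppet and Stroi\'nski \cite[Cor 1.2]{DSt}. They prove that over an algebraically closed field, a finite cp-rigid tensor category with trivial Drinfeld center is Morita trivial. This contains the finite, algebraically closed case of Theorem \ref{Thm:Field}; our argument is independent of theirs. D\'ecoppet and Sanford \cite{DSa} generalize \cite{SS} in another direction, to $H^4$ of a field of characteristic zero. One level below ours, Stefanich \cite{Ste} classified the invertible linear categories over a G-ring by $H^2(R;\Gm)$. We need his local triviality statement for all rings, and we extend it in Proposition \ref{Prop:InvCats}.

Several of our methods have classical models. The class $t$ is the \v Cech class of a 2-gerbe \cite{Bre}, and our proof that it is torsion uses the cocycle of Teichm\"uller as studied in \cite{EM}. Finding \'etale splittings on a smooth parameter scheme is familiar from the theory of Azumaya algebras and from \cite{Toe}. Smoothness comes from the vanishing of Hochschild cohomology for separable algebras. For killing torsion cohomology classes by finite covers, compare \cite{Bha}.

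Section \ref{Sec:Prelim} collects the Morita theory and descent theory that we use. In Section \ref{Sec:Obstruction} we define $t$ and prove that it is injective. In Section \ref{Sec:Twisted} we realize every class, by killing it on a ring extension that splits as a map of modules. Section \ref{Sec:Splitting} proves local triviality in the cp-rigid case, and Section \ref{Sec:Torsion} identifies the resulting classes with the torsion. Section \ref{Sec:Fields} treats fields and examples.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Linear categories}

Let $\PR_R$ be the 2-category of locally presentable $R$-linear categories and cocontinuous $R$-linear functors, with tensor product $\boxtimes$ and unit $\Mod_R$. Categories and functors are understood to lie in $\PR_R$. We write $\s M_S=\s M\boxtimes\Mod_S$ for base change along $R\to S$, and $\Vec_k=\Mod_k$ when $k$ is a field.

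An object $P$ is \emph{compact projective} if $\Hom(P,-)$ is cocontinuous. A category has \emph{enough compact projectives} if these generate it, and it is then the category of modules over a small linear category. We use the following standard facts about such categories $\s M,\s N$ (see \cite{BCJ}). The category $\s M$ is dualizable, so $\End(\s M)\simeq\s M\boxtimes\s M^\vee$. The compact projectives of $\s M\boxtimes\s N$, $\s M_S$ and $\End(\s M)$ are the retracts of objects $P\boxtimes Q$, $P_S$ and $\Hom(P,-)\otimes Q$ respectively, with $P,Q$ compact projective. Morphisms out of compact projectives commute with $\boxtimes$ and with base change, and
\begin{equation}\label{Eqn:Yoneda}
\Hom\big(\Hom(P,-)\otimes Q,\,F\big)\cong\Hom\big(Q,F(P)\big)\,.
\end{equation}
A functor $\s M\to\s N$ has a right adjoint in $\PR_R$ if and only if it preserves compact projectives.

\begin{definition}
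Suppose $\s M$ has enough compact projectives. An object $X$ is a \emph{lattice} if $\Hom(P,X)$ is a finitely generated projective $R$-module for every compact projective $P$. Over a field, we call lattices \emph{finite dimensional}. The category $\s M$ is \emph{proper} if its compact projectives are lattices. It is \emph{finite} if it is proper and has a compact projective generator.
\end{definition}

\begin{definition}
A category $\s M$ is \emph{faithful} if there are an object $X$ and a functor $G:\s M\to\Mod_R$ such that $R$ is a retract of $G(X)$.
\end{definition}

Here $X$ can be taken to be a finite sum of objects from any class that generates $\s M$ under colimits. Indeed, for an ideal $I$, the condition that all maps $G(X)\to R$ land in $I$ is stable under colimits in $X$. It follows that $\s M\boxtimes\s N$ is faithful if and only if both factors are.

\begin{lemma}\label{Lem:Faithful}
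Let $\s M$ be faithful.
\begin{enumerate}[(i)]
\item If $\id_{\s M}\boxtimes f$ is an equivalence, then so is the functor $f$.
\item If $\s M$ has enough compact projectives, then it has a compact projective $P$ with the following property: whenever $V\otimes P$ is compact projective, the $R$-module $V$ is finitely generated projective. If $\s M$ is proper, then moreover $R$ is a retract of $\End(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For every $\s W$, the identity is a retract of the composite $\s W\to\s M\boxtimes\s W\to\s W$ given by $X$ and $G$, naturally in $\s W$. So the maps induced by $f$ on morphism sets are retracts of bijections, and every object of the target is a retract of one in the image. Since idempotents split, $f$ is an equivalence.

(ii) Take $X=P$ compact projective. Choose a surjection $\pi:V'\to V$ with $V'$ free. Then $\pi\otimes\id_P$ has a section, which factors through $V''\otimes P$ for a free submodule $V''$ of finite rank. Applying $G$ and the maps $R\to G(P)\to R$ gives a section of $V''\to V$. Finally, a scalar that kills $\End(P)$ kills $G(P)$ and is therefore zero. If $\s M$ is proper, then $\End(P)$ is a faithful finitely generated projective algebra, so its unit map splits.
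\end{proof}

\subsection{Morita equivalence}

Tensor categories are the algebras in $\PR_R$, and they form a symmetric monoidal Morita 3-category \cite{BJSS}. We call a left $\s C$-module category $\s M$ \emph{invertible} if it is a Morita equivalence between $\s C$ and $\Mod_R$. In that case $\s W\mapsto\s M\boxtimes\s W$ is an equivalence from $\PR_R$ to the 2-category of $\s C$-modules.

\begin{lemma}\label{Lem:InvModule}
A $\s C$-module $\s M$ is invertible if and only if it is dualizable and faithful and the action $\s C\to\End(\s M)$ is an equivalence.
\end{lemma}

\begin{proof}
An inverse bimodule is in particular an adjoint. So if $\s M$ is invertible, it is dualizable and $\s C\simeq\s M\boxtimes\s M^\vee$. It is faithful because the objects $m'\boxtimes m$ generate $\s M^\vee\boxtimes_{\s C}\s M\simeq\Mod_R$. Conversely, the evaluation $\s M^\vee\boxtimes_{\s C}\s M\to\Mod_R$ becomes an equivalence after applying $\s M\boxtimes-$, and Lemma \ref{Lem:Faithful}(i) applies.
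\end{proof}

A tensor category $\s C$ is invertible exactly when $\s C$ is an invertible $\s C\boxtimes\s C^\mop$-module, where $\s C^\mop$ is the monoidal opposite \cite[\S2]{BJSS}. Thus $\s C$ is invertible if and only if it is dualizable and faithful and
\[\Phi:\s C\boxtimes\s C^\mop\to\End(\s C)\,,\qquad\Phi(X\boxtimes Y)=X\otimes-\otimes Y\,,\]
is an equivalence. Every $\s C$-bimodule functor is then of the form $\id_{\s C}\boxtimes g$ for a functor $g$.

For an algebra $A$ in $\s C$, we write $\s C_A$, ${}_A\s C$ and ${}_A\s C_A$ for right modules, left modules and bimodules. These commute with base change, and ${}_A\s C\boxtimes_{\s C}\s C_A\simeq{}_A\s C_A$ by \cite[Thm 4.8.4.6]{HA}.

\begin{lemma}\label{Lem:Algebra}
Let $\s C$ be invertible, let $A$ be an algebra in $\s C$, and put $\s D={}_A\s C_A$.
\begin{enumerate}[(i)]
\item If $\s D$ is faithful, then $\s C_A$ is a Morita equivalence between $\s C$ and $\s D$. In particular, if $\s D\simeq\Mod_R$ as a linear category, then $\s C_A$ is an invertible $\s C$-module.
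\item If $\s C$ has enough compact projectives and $A$ is a lattice, then $\s D$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We must show that the bimodule functor $\otimes_A:\s C_A\boxtimes_{\s D}{}_A\s C\to\s C$ is an equivalence. Write it as $\id_{\s C}\boxtimes g$, and apply ${}_A\s C\boxtimes_{\s C}-\boxtimes_{\s C}\s C_A$. This identifies $\id_{\s D}\boxtimes g$ with the equivalence $\s D\boxtimes_{\s D}\s D\to\s D$, so $g$ is an equivalence by Lemma \ref{Lem:Faithful}(i). For the second claim, any tensor structure on $\Mod_R$ has an invertible module as its unit, and so is equivalent to the usual one.

(ii) The free bimodules $A\otimes P\otimes A$ on compact projectives $P$ are compact projective and generate $\s D$. The morphisms between two of them are $\Hom_{\s C}(P,A\otimes Q\otimes A)$. Since $A\boxtimes A$ is a lattice, so is $\Phi(A\boxtimes A)$, and by \eqref{Eqn:Yoneda} these modules are finitely generated projective.
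\end{proof}

\begin{proposition}\label{Prop:ProperRigid}
An invertible tensor category $\s C$ is proper if and only if it is cp-rigid. In this case $\1$ is a lattice, and compact projectives are closed under $\otimes$.
\end{proposition}

\begin{proof}
The letters $P,Q$ denote compact projectives. Since $\Phi$ is an equivalence,
\begin{equation}\label{Eqn:Retract}
P\otimes-\otimes Q\ \text{ is a retract of some }\ \Hom(P_0,-)\otimes Q_0\,,
\end{equation}
and conversely every $\Hom(P_0,-)\otimes Q_0$ is a retract of some $P\otimes-\otimes Q$.

Suppose $\s C$ is cp-rigid. Then $P\otimes-\otimes Q$ has a cocontinuous right adjoint, so it preserves compact projectives. Hence so does every $\Hom(P_0,-)\otimes Q_0$. Taking for $Q_0$ the object of Lemma \ref{Lem:Faithful}(ii) shows that $\s C$ is proper.

Suppose $\s C$ is proper. Taking morphisms to $\Phi(\1\boxtimes\1)=\id$ in \eqref{Eqn:Retract} shows that $\Hom(P,\1)\otimes\Hom(Q,\1)$ is a retract of $\Hom(Q_0,P_0)$, so it is finitely generated projective. The converse retraction, with Lemma \ref{Lem:Faithful}(ii), gives a $Q$ such that $R$ is a retract of $\Hom(Q,\1)^{\otimes2}$. After replacing $Q$ by a sum of copies of itself, $R$ is a retract of $\Hom(Q,\1)$. Therefore $\1$ is a lattice. Evaluating \eqref{Eqn:Retract} at $\1$ now shows that $P\otimes Q$ is compact projective.

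The multiplication $\mu:\s C\boxtimes\s C\to\s C$ is a bimodule functor, so it can be identified with $\id_{\s C}\boxtimes\tr$ for a functor
\[\tr:\s C\simeq\s C\boxtimes_{\s C\boxtimes\s C^\mop}(\s C\boxtimes\s C)\longrightarrow\Mod_R\,.\]
As $\mu$ preserves compact projectives, so does $\tr$, by Lemma \ref{Lem:Faithful}(ii). Thus $\tr$ has a right adjoint in $\PR_R$, and $\mu$ has a right adjoint as a bimodule functor. It follows that $P\otimes-=\mu(P\boxtimes-)$ has a right adjoint as a right $\s C$-module functor, which gives one dual of $P$. The other comes from $-\otimes P$.
\end{proof}

\subsection{\'Etale cohomology and descent}

An \emph{\'etale cover} of $R$ is a faithfully flat \'etale $R$-algebra $S$. To \emph{refine} $S$ is to replace it by another cover that receives a map from $S$. The Amitsur complex of $S$ has $(S^{\otimes(q+1)})^\times$ in degree $q$, with differential $\delta$. Subscripts denote pullback along inclusions of tensor factors. We use the following known results.

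\begin{enumerate}
\item[(A)] Any \'etale cover of $S^{\otimes n}$ is refined by $S'^{\otimes n}$ for some refinement $S'$ of $S$. The group $H^q(R;\Gm)$ is the colimit of the Amitsur cohomology groups of the \'etale covers of $R$. This is due to Artin \cite[\S4]{Art} for Noetherian $R$, and follows in general by passing to finitely generated subrings.
\item[(B)] If $R'$ is a finite $R$-algebra, then any \'etale cover of $R'$ is refined by $R'\otimes S$ for an \'etale cover $S$ of $R$. This holds because a finite algebra over a strictly henselian local ring is a product of such rings.
\item[(C)] There is a filtered colimit $\overline R$ of faithful finite free $R$-algebras over which every monic polynomial splits. The local rings of $\overline R$ are strictly henselian, and $H^q(\overline R;\bb Z/\ell)=0$ for all $q>0$ and all primes $\ell$. See the sections \emph{Absolute integral closure} and \emph{Absolutely integrally closed vanishing} of \cite{Stacks}.
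\item[(D)] The dualizable objects of $\PR_S$ form an \'etale stack of symmetric monoidal 2-categories as $S$ varies. Indeed, dualizable categories are Grothendieck abelian, and Grothendieck abelian categories are closed under $\boxtimes$ \cite{Ste} and satisfy flat descent \cite[App D]{SAG}. In particular, tensor structures, actions and equivalences descend for dualizable categories.
\end{enumerate}

\section{Obstruction to Morita triviality}\label{Sec:Obstruction}

\subsection{Invertible linear categories}

For G-rings the next statement is part of \cite[Thm 1.0.1]{Ste}. We use that theorem for algebraically closed fields, and deduce the general case by an argument in the spirit of \cite{RT}.

\begin{proposition}\label{Prop:InvCats}
Every invertible object $\s L$ of $\PR_R$ becomes equivalent to the unit over an \'etale cover of $R$.
\end{proposition}

\begin{proof}
Fix a prime $\mathfrak p$. We freely replace $R$ by \'etale neighborhoods of $\mathfrak p$. Let $\langle-,-\rangle:\s L\boxtimes\s L^\vee\to\Mod_R$ be the evaluation, which is an equivalence. Since the objects $\langle x,y\rangle$ generate $\Mod_R$, we can choose $x$, $y$, an element $\eta\in\langle x,y\rangle$, and a map $\varepsilon:\langle x,y\rangle\to R$ with $\varepsilon(\eta)=1$. Put $G=\langle-,y\rangle$.

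The symmetry of $\s L\boxtimes\s L$ is an autoequivalence of an invertible object. It is therefore given by an invertible $R$-module, which we may assume to be trivial. Applying $\id\boxtimes G$, we obtain natural isomorphisms $s_{a,b}:a\otimes G(b)\to b\otimes G(a)$. Define a natural map
\[\kappa:G(a)\to\Hom(x,a)\,,\qquad\kappa(v)=(\id_a\otimes\varepsilon)\circ s_{x,a}\circ(\id_x\otimes v)\,,\]
and let $e=\kappa(\eta)\in\End(x)$. By naturality,
\begin{equation}\label{Eqn:Kappa}
\kappa\big(G(f)\eta\big)=f\circ e\qquad\text{for all }f:x\to a\,.
\end{equation}

We claim that $e$ is integral over $R$. Write $G(s_{x,x})(\eta\otimes\eta)=\sum_iv_i\otimes w_i$. For $f\in\End(x)$, naturality of $s$ in its first variable gives $G(e)G(f)\eta=\sum_i\varepsilon(G(f)w_i)\,v_i$. By \eqref{Eqn:Kappa}, the operator $f\mapsto efe$ takes values in the span of the finitely many $\kappa(v_i)$. On this span it satisfies a monic polynomial $p$, so $p(e^2)e^2=0$.

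Over an \'etale neighborhood, a monic polynomial that kills $e$ factors as $p_0p_1$, with coprime monic factors such that $p_0$ is a power of the variable modulo $\mathfrak p$ and $p_1(0)$ is a unit. Accordingly $x=x_0\oplus x_1$, where $e$ is invertible on $x_1$ and is nilpotent on the fiber of $x_0$ at $\mathfrak p$. By \eqref{Eqn:Kappa}, $\Hom(x_1,-)$ is a retract of $G$. Hence $x_1$ is compact projective.

Write $\eta=\eta_0+\eta_1$ with $\eta_i\in G(x_i)$. Over an algebraic closure of the residue field, $\s L$ is trivial. There $x$ and $y$ are vector spaces, $s$ is a nonzero scalar $c$ times the flip, and $e|_{x_0}$ is an operator of finite rank with trace $c\,\varepsilon(\eta_0)$. This operator is nilpotent, so $\varepsilon(\eta_0)\in\mathfrak p$, and we may assume that $\varepsilon(\eta_1)$ is a unit. Now every object $a$ is a retract of $a\otimes G(x_1)\cong x_1\otimes G(a)$, so $x_1$ is a generator. Thus $\s L$ is the category of modules over $\End(x_1)$. This algebra is Morita invertible, hence Azumaya, hence split by an \'etale cover.
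\end{proof}

\subsection{The Teichm\"uller class}

Let $\s C$ represent a class in $\BInv(R)$. Choose an \'etale cover $S$ and an invertible $\s C_S$-module $\s M$. Over $S^{\otimes2}$, the invertible modules $\s M_1$ and $\s M_2$ differ by an invertible linear category. By Proposition \ref{Prop:InvCats} and (A), after refining $S$ there is a module equivalence $F=F_{12}:\s M_2\to\s M_1$. Over $S^{\otimes3}$, the module equivalences $F_{12}F_{23}$ and $F_{13}$ differ by an invertible $S^{\otimes3}$-module. After refining again, there is an isomorphism of module functors $\varphi:F_{12}F_{23}\to F_{13}$. Any two isomorphisms between the same module equivalences differ by a unit, so there is a unique $\omega\in(S^{\otimes4})^\times$ with
\begin{equation}\label{Eqn:Tetra}
\varphi_{124}\circ(F_{12}\varphi_{234})=\omega\cdot\varphi_{134}\circ(\varphi_{123}F_{34})\,.
\end{equation}
The usual comparison of the ways to contract $F_{12}F_{23}F_{34}F_{45}$ to $F_{15}$ gives $\delta\omega=1$.

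\begin{definition}
The \emph{Teichm\"uller class} of $\s C$ is $t(\s C)=[\omega]\in H^3(R;\Gm)$.
\end{definition}

\begin{theorem}\label{Thm:Injective}
The Teichm\"uller class is a well-defined injective homomorphism $t:\BInv(R)\to H^3(R;\Gm)$.
\end{theorem}

\begin{proof}
Given two choices of $(\s M,F,\varphi)$, the reasoning above lets us identify first the two modules and then the two functors, after a common refinement. The two choices of $\varphi$ then differ by some $\tau\in(S^{\otimes3})^\times$, which changes $\omega$ by $\delta\tau$. So $t(\s C)$ is well defined. Taking $\boxtimes$ of such data multiplies the cocycles, and a Morita trivial category admits data with $\omega=1$. Hence $t$ is a Morita invariant homomorphism.

Suppose $t(\s C)=0$. After refining $S$ and rescaling $\varphi$, we have $\omega=1$, so $(\s M,F,\varphi)$ is a descent datum for $\s C$-modules. By (D) it descends to a dualizable $\s C$-module $\s N$. The functor $\s C\to\End(\s N)\simeq\s N\boxtimes\s N^\vee$ is an equivalence, because this is true over $S$. Since $\s C$ is faithful, so is $\s N$. By Lemma \ref{Lem:InvModule}, $\s C$ is Morita trivial.
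\end{proof}

\section{Twisted bimodule categories}\label{Sec:Twisted}

\subsection{The construction}

We call a commutative $R$-algebra $T$ \emph{split} if $R\to T$ has an $R$-linear retraction. Faithful finite free algebras are split, but split algebras need not be flat.

\begin{proposition}\label{Prop:Construction}
Let $\omega$ be an Amitsur 3-cocycle for an \'etale cover $S$. Suppose that $T$ is split and that $\omega=\delta\tau$ for some $\tau\in(T\otimes S^{\otimes3})^\times$. Then there is an invertible tensor category $\s C(T,\tau)$ that is Morita trivial over $S$ and has Teichm\"uller class $[\omega]$. Its underlying category is that of $T\otimes T$-modules twisted by the 2-cocycle $\tau'/\tau''$, where $\tau',\tau''\in(T\otimes T\otimes S^{\otimes3})^\times$ are the two images of $\tau$.
\end{proposition}

\begin{proof}
Let $\s M=\Mod_{T\otimes S}$, regarded as an $S$-linear category. Let $F$ be the identity, and let $\varphi$ be multiplication by $\tau$. Then \eqref{Eqn:Tetra} holds. The tensor category $\End(\s M)$ consists of the $S$-linear $T\otimes S$-bimodules, and conjugation by $\varphi$ acts on it by $\tau'/\tau''$. Conjugation by the scalar $\omega$ is trivial, so this is a monoidal descent datum. By (D) it descends to a dualizable tensor category $\s C=\s C(T,\tau)$. By construction $F$ and $\varphi$ respect the action of $\s C$.

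Since $T$ is split, $\s M$ is faithful, and so it is an invertible $\s C_S$-module. In particular $\Phi$ is an equivalence over $S$, hence over $R$. The cocycle $\tau'/\tau''$ restricts to $1$ along the multiplication $T\otimes T\to T$. So $-\otimes_{T\otimes T}T$ descends to a functor $\s C\to\Mod_T\to\Mod_R$, which sends $\1$ to $T$. Thus $\s C$ is faithful, and therefore invertible. The data $(\s M,F,\varphi)$ show that $t(\s C)=[\omega]$.
\end{proof}

\begin{remark}
We cannot simply take $T=S$, because faithfulness is not a local condition. For $R=\bb Z$ and $T=\bb Z[\frac12]\times\bb Z[\frac13]$, the category of $T$-bimodules is Morita trivial over a Zariski cover. It is not faithful, and so it is not invertible.
\end{remark}

\subsection{Killing a class on a split algebra}

\begin{proposition}\label{Prop:Kill}
Every class in $H^3(R;\Gm)$ is represented by a cocycle $\omega$ that satisfies the hypothesis of Proposition \ref{Prop:Construction}.
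\end{proposition}

\begin{proof}
Represent the class by a cocycle $\omega$ for a cover $S_0$. By (C), this cover has sections Zariski locally over $\overline R$. So there are a faithful finite free $R$-algebra $R'$, a finite family $(f_i)_{i\in I}$ generating the unit ideal of $R'$, and an $R'$-algebra map $R'\otimes S_0\to S':=\prod_iR'_{f_i}$. For a tuple $\sigma$ of indices, let $f_\sigma$ be the product of the corresponding $f_i$. The image of $\omega$ is a \v Cech cocycle, with components $\omega_\rho\in(R'_{f_\rho})^\times$ for $\rho\in I^4$.

For each nonempty $J\subseteq I$, the simplicial chain complex $\bb Z[J^{\bullet+1}]$ is exact in positive degrees. So a 2-cycle supported on $J$ is the boundary of a 3-chain $c$ supported on $J$. The unit $\omega(c)$ in the localization of $R'$ at $\prod_{j\in J}f_j$ is independent of $c$, because $\omega$ is a cocycle. Let
\[\Gamma=\big\{(a,b)\in\bb N^{I^3}\times\bb N^{I^3}\ :\ \partial(a-b)=0\big\}\,.\]
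For $\gamma=(a,b)\in\Gamma$, put $f^\gamma=\prod_\sigma f_\sigma^{a_\sigma+b_\sigma}$, and let $w(\gamma)\in(R'_{f^\gamma})^\times$ be the unit just attached to the cycle $a-b$. Then $w(\gamma+\gamma')=w(\gamma)w(\gamma')$ in $R'_{f^{\gamma+\gamma'}}$.

We claim that there are an integer $N$ and a monoid homomorphism $v:\Gamma\to(R',\cdot)$ such that
\begin{equation}\label{Eqn:v}
v(\gamma)=(f^\gamma)^Nw(\gamma)\quad\text{in }R'_{f^\gamma}\,.
\end{equation}
The monoid $\Gamma$ is finitely generated by Gordan's lemma, and hence finitely presented by R\'edei's theorem. For large $N_0$, choose for each generator $\gamma$ a lift $v_0(\gamma)\in R'$ of $(f^\gamma)^{N_0}w(\gamma)$. Consider one of the finitely many relations, with both sides summing to $\gamma'$. The two corresponding products of lifts agree in $R'_{f^{\gamma'}}$, so they agree in $R'$ after multiplication by $(f^{\gamma'})^{N_1}$ for large $N_1$. Setting $v(\gamma)=(f^\gamma)^{N_1}v_0(\gamma)$ on generators proves the claim.

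Grade the polynomial ring $R'[x_\sigma,y_\sigma:\sigma\in I^3]$ by the group $\bb Z[I^2]$, with $\deg x_\sigma=\partial\sigma=-\deg y_\sigma$. Its part of degree zero is the monoid algebra $R'[\Gamma]$. Using $v$, define
\[T=R'[x_\sigma,y_\sigma]\otimes_{R'[\Gamma]}R'\,.\]
This is a graded ring whose part of degree zero is $R'$. So $T$ is split over $R'$, and hence over $R$. By \eqref{Eqn:v}, $x_\sigma y_\sigma=f_\sigma^{2N}$ in $T_{f_\sigma}$, so $x_\sigma/f_\sigma^N$ is a unit there, with inverse $y_\sigma/f_\sigma^N$. Applying \eqref{Eqn:v} to the monomials $x_{jkl}y_{ikl}x_{ijl}y_{ijk}$ shows that the coboundary of this cochain of units is $(\omega_\rho)$.

Finally, by (B) there are a refinement $S$ of $S_0$ and an $R'$-algebra map $S'\to R'\otimes S$. The two resulting maps $R'\otimes S_0\to R'\otimes S$ induce homotopic maps of Amitsur complexes. Therefore $\omega$ is the coboundary of an element of $(T\otimes S^{\otimes3})^\times$.
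\end{proof}

Theorem \ref{Thm:Injective} and Propositions \ref{Prop:Construction} and \ref{Prop:Kill} together give our first classification.

\begin{theorem}\label{Thm:Big}
For every commutative ring $R$, the map $t:\BInv(R)\to H^3(R;\Gm)$ is an isomorphism.
\end{theorem}

\section{Splitting rings}\label{Sec:Splitting}

We now show that proper invertible categories are locally trivial. We first trivialize a geometric fiber by means of a separable algebra, and then deform this algebra.

\subsection{Geometric fibers}

Any quotient $u:\1\to e$ of the unit of an abelian tensor category is an algebra. To see this, let $J$ be the kernel of $u$. The map $J\otimes e\to e$ vanishes, since it does so after composing with the epimorphism $J\otimes\1\to J\otimes e$. Thus $u\otimes\id_e$ is invertible, and so is $\id_e\otimes u$. These maps agree because $u$ is an epimorphism, and their inverse is the multiplication. The bimodules form the full subcategory of objects $X$ for which $X\to e\otimes X\otimes e$ is invertible.

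\begin{lemma}\label{Lem:Quotient}
Let $\s C$ be an invertible tensor category over a field $k$, with enough compact projectives and a nonzero finite dimensional object $X$.
\begin{enumerate}[(i)]
\item The unit has a nonzero finite dimensional quotient.
\item If $k$ is algebraically closed, this quotient can be chosen simple. For any simple finite dimensional quotient $e$ of $\1$, we have ${}_e\s C_e\simeq\Vec_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $q\in\End(\s C)$ on compact projectives by $q(P)=\Hom(P,X)^*\otimes X$. It is finite dimensional by \eqref{Eqn:Yoneda}, and the canonical maps $P\to q(P)$ give a nonzero map $\id\to q$. Applying $\Phi^{-1}$ gives a nonzero map $\1\boxtimes\1\to Z$ with $Z$ finite dimensional. Apply $\id\boxtimes\Hom(P,-)$ for a suitable compact projective $P$, and restrict to a suitable vector of $\Hom(P,\1)$. This gives a nonzero map from $\1$ to the finite dimensional object $Z_P=(\id\boxtimes\Hom(P,-))(Z)$, and we take its image.

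(ii) Over an algebraically closed field, the simple finite dimensional modules over a tensor product of two small linear categories are exactly the products of such modules over the factors. Replace $X$ by a simple subquotient. Then $q$ is simple, so $Z\cong e\boxtimes e'$ with $e$ and $e'$ simple. Hence $Z_P$ is a sum of copies of $e$, and $e$ is a quotient of $\1$.

For any such $e$, the functor $\Phi(e\boxtimes e)$ is a simple finite dimensional object of $\s C\boxtimes\s C^\vee$. So it has the form $G(-)\otimes Y$ with $G:\s C\to\Vec_k$ and $Y$ simple. Every $e$-bimodule is therefore a sum of copies of $Y$. Since $e$ is a bimodule, $Y\cong e$, and $\End(e)=k$.
\end{proof}

We write $E\dashv A$ when $A$ is the dual of $E$ for which
\begin{equation}\label{Eqn:Duals}
\Hom(E\otimes X,Y)\cong\Hom(X,A\otimes Y)\,,\qquad\Hom(X\otimes A,Y)\cong\Hom(X,Y\otimes E)\,.
\end{equation}

The algebra $e$ need not deform over the base ring. We replace it by one whose underlying object is dual to a compact projective.

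\begin{lemma}\label{Lem:Seed}
Let $\s C$ be proper and invertible over an algebraically closed field $k$. There are a compact projective $E$ and a separable algebra $A$ in $\s C$ with $E\dashv A$ and ${}_A\s C_A\simeq\Vec_k$.
\end{lemma}

\begin{proof}
By Lemmas \ref{Lem:Quotient} and \ref{Lem:Algebra}, $\s M=\s C_e$ is an invertible module, so $\s C\simeq\End(\s M)$. It is proper, since it is generated by the compact projectives $P\otimes e$, and each $P\otimes e$ is a quotient of $P$. Choose a nonzero compact projective $p\in\s M$, and let $G=\Hom(p,-):\s M\to\Vec_k$. This functor has the left adjoint $H=-\otimes p$. It preserves compact projectives, so its right adjoint $G'$ is cocontinuous. Put $E=HG$ and $A=G'G$. Then $E$ is compact projective, $E\dashv A$, and $A$ is a monad.

The counit $GG'\to\id$ is given by a nonzero functional $\End(p)^*\to k$. It splits, so $A$ is separable. The functor $G'$ is also conservative, so by Beck's theorem the category of $A$-modules in $\s M$ is $\Vec_k$. The $A$-bimodules in $\End(\s M)$ are the endofunctors of this category, and so they also form $\Vec_k$.
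\end{proof}

\subsection{Deforming the algebra}

\begin{lemma}\label{Lem:DualAlgebra}
Let $\s C$ be proper and invertible over $R$, and let $E\dashv A$ with $E$ compact projective.
\begin{enumerate}[(i)]
\item The modules $K^n=\Hom(A^{\otimes n},A)$, for $n\geq0$, are finitely generated projective and commute with base change.
\item If $A$ is an algebra, then $\s C_A$ is proper and ${}_A\s C_A$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{Eqn:Duals} we have $K^n\cong\Hom(E,E^{\otimes n})$, so (i) follows from Proposition \ref{Prop:ProperRigid}. Likewise $\Hom(P,A)\cong\Hom(E\otimes P,\1)$, so $A$ is a lattice. If $Q$ is compact projective and $Q'\dashv Q$, then $Q'\otimes P$ is compact projective, and so $Q\otimes A$ is a lattice too. This shows that $\s C_A$ is proper, and ${}_A\s C_A$ is proper by Lemma \ref{Lem:Algebra}(ii).

Choose $P_0$ as in \eqref{Eqn:Retract} for the functor $E\otimes-\otimes E$. Suppose $X$ is a bimodule with $\Hom_{\s C}(P_0,X)=0$, so that $E\otimes X\otimes E=0$. By \eqref{Eqn:Duals}, the right action of $A$ on $E\otimes X$ is zero, so $E\otimes X=0$. Again by \eqref{Eqn:Duals}, the split monomorphism $X\to A\otimes X$ is zero, so $X=0$. Hence $A\otimes P_0\otimes A$ generates ${}_A\s C_A$.
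\end{proof}

\begin{theorem}\label{Thm:LocalTriv}
Let $\s C$ be proper and invertible over $R$. There are an \'etale cover $S$ and a proper invertible $\s C_S$-module.
\end{theorem}

\begin{proof}
Fix a prime $\mathfrak p$, and let $k$ be an algebraic closure of its residue field. Take $E_k\dashv A_k$ in $\s C_k$ as in Lemma \ref{Lem:Seed}, and choose a compact projective $Q\in\s C$ such that $E_k$ is a retract of $Q_k$. The scheme of idempotents in $\End(Q)$ is affine and finitely presented over $R$. It is smooth, because idempotents lift along nilpotent ideals. Over it we have a compact projective $E$, the image of the universal idempotent, and a dual $E\dashv A$. Let $U$ be the total space of the vector bundle $K^2\oplus K^0$ over this scheme. Then $U$ is smooth over $R$, and it carries universal maps $m:A\otimes A\to A$ and $u:\1\to A$. The algebra $A_k$ defines a point $y\in U(k)$.

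Let $a=m(m\otimes\id)-m(\id\otimes m)$, a section of $K^3$ over $U$. Let $d:K^n\to K^{n+1}$ be given by the formula for the Hochschild differential with respect to $m$. The identity $d(a)=0$ holds for any $m$, since each of the five bracketings of four factors occurs twice with opposite signs. At $y$ we have $a=0$, and the derivative of $a$ along $K^2$ is $-d$. Since $A_k$ is separable, the complex $K^2_y\to K^3_y\to K^4_y$ is exact.

Near $y$, write $K^3=K'\oplus K''$ with $K'_y=\ker(d_y)$, and write $a=(a',a'')$. The restriction of $d$ to $K''$ is injective at $y$, so it has a left inverse nearby. From $d(a'')=-d(a')$ we conclude that $a$ and $a'$ have the same zero scheme $Z$ near $y$. By exactness, the derivative of $a'$ at $y$ is surjective. The Jacobian criterion shows that $Z$ is smooth over $R$ at $y$.

Replace $Z$ by a smooth affine neighborhood of $y$ on which the elements $m(u\otimes\id)$ and $m(\id\otimes u)$ of $K^1=\End(A)$ are invertible. Over $Z$ the product $m$ is associative, so $\lambda=m(u\otimes\id)$ is a map of right modules, and $\lambda^{-1}u$ is a left unit. In the same way there is a right unit, so $A$ is an algebra. By Lemma \ref{Lem:DualAlgebra}, its bimodules are the modules over a finitely generated projective algebra $\Lambda$. At $y$ this is a matrix algebra, so after shrinking $Z$ it is Azumaya. Over an \'etale cover $Z'$ of $Z$ it splits, and there $\s C_A$ is a proper invertible module by Lemmas \ref{Lem:Algebra} and \ref{Lem:DualAlgebra}.

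The scheme $Z'$ is smooth over $R$ and its image contains $\mathfrak p$, so it has a section over an \'etale neighborhood of $\mathfrak p$. Finitely many such neighborhoods cover $\Spec R$.
\end{proof}

\section{Finite categories and torsion classes}\label{Sec:Torsion}

\subsection{The Teichm\"uller class is torsion}

\begin{proposition}\label{Prop:Torsion}
If $\s C$ is proper and invertible, then $t(\s C)$ is torsion.
\end{proposition}

\begin{proof}
Compute $t(\s C)$ using data $(\s M,F,\varphi,\omega)$ with $\s M$ proper, as Theorem \ref{Thm:LocalTriv} allows. We look for an object whose isomorphism class is preserved by the gluing functor. We will find one in $\s M\boxtimes\s M$. By Lemma \ref{Lem:Faithful}(ii), $\s C$ has a compact projective $P$ that is nonzero in every fiber. We view $P_S$ as an endofunctor of $\s M$.

Over a strictly henselian local ring, the compact projectives of a proper category satisfy the Krull--Schmidt theorem. If $p$ and $q$ are indecomposable, then their endomorphism rings are local, with residue fields purely inseparable over that of the base. So $\End(p)\otimes\End(q)^{\mathrm{op}}$ is local, and $\Hom(q,-)\otimes p$ is indecomposable. Every indecomposable compact projective endofunctor is of this form. It determines $p$, since its values on compact projectives are sums of copies of $p$, and dually it determines $q$. Hence $P$ has a decomposition
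\[P\cong\bigoplus_i\Hom(q_i,-)\otimes p_i\,,\]
and the isomorphism class of $X=\bigoplus_ip_i\boxtimes q_i\in\s M\boxtimes\s M$ is independent of the decomposition.

Compact projectives and isomorphisms between them spread out to \'etale neighborhoods. So after refining $S$ we have such a decomposition, and such an $X$, over $S$. Put $F'=F\boxtimes F$ and $\varphi'=\varphi\boxtimes\varphi$. These satisfy \eqref{Eqn:Tetra} with $\omega^2$ in place of $\omega$. As $F$ commutes with the action of $P$, the objects $F'(X_2)$ and $X_1$ are \'etale locally isomorphic. By (A) we may assume that there is an isomorphism $g:F'(X_2)\to X_1$. The algebra $\End(X)$ is finitely generated projective of positive rank. Its rank descends to $\Spec R$, and by treating the factors of $R$ separately we may assume that it is a constant $n$.

Define an automorphism $h$ of $X_1$ over $S^{\otimes3}$ by
\[h\circ g_{12}\circ F'_{12}(g_{23})=g_{13}\circ\varphi'\,.\]
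Evaluating \eqref{Eqn:Tetra} at $X_4$ and composing with $g_{14}$ gives
\[h_{124}\cdot\big(g_{12}\,F'_{12}(h_{234})\,g_{12}^{-1}\big)=\omega^2\cdot h_{134}\,h_{123}\,.\]
Let $\chi$ denote the determinant of left multiplication on an endomorphism algebra. It is multiplicative, is invariant under algebra isomorphisms, and sends a scalar to its $n$-th power. Applying it gives $\delta(\chi(h))=\omega^{2n}$.
\end{proof}

\subsection{Torsion classes have finite representatives}

\begin{lemma}\label{Lem:Divisible}
The group $H^2(\overline R;\Gm)$ is divisible, and $H^3(\overline R;\Gm)$ is torsion-free.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime. The local rings of $\overline R$ are strictly henselian, and their units have $\ell$-th roots. So the Kummer sequence is exact on the small \'etale site, even if $\ell$ is not invertible, and it suffices to show that $H^3(\overline R;\mu_\ell)=0$.

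Let $i:Z\to\Spec\overline R$ be the locus $\ell=0$, and let $j$ be the inclusion of its complement. A root of the $\ell$-th cyclotomic polynomial identifies $j^*\mu_\ell$ with $\bb Z/\ell$. An affine scheme of characteristic $\ell$ has $\ell$-cohomological dimension at most one, by \cite[Exp X, Thm 5.1]{SGA} and passage to the limit. So $H^2(Z;\bb Z/\ell)$ and $H^3(Z;i^*\mu_\ell)$ vanish. The first of these, together with (C), gives $H^3(\overline R;j_!\bb Z/\ell)=0$. The second then gives $H^3(\overline R;\mu_\ell)=0$.
\end{proof}

\begin{proposition}\label{Prop:Finite}
Every torsion class in $H^3(R;\Gm)$ is the Teichm\"uller class of a finite category $\s C(T,\tau)$, with $T$ finite free over $R$.
\end{proposition}

\begin{proof}
Represent the class by a cocycle $\omega$ for a cover $S$, with $\omega^n=\delta\sigma$. The class dies over $\overline R$ by Lemma \ref{Lem:Divisible}, and hence over some faithful finite free algebra $T$. By (A) and (B), after refining $S$ we have $\omega=\delta\tau$ with $\tau\in(T\otimes S^{\otimes3})^\times$.

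Now $\tau^n/\sigma$ is a 2-cocycle, with a class in $H^2(T;\Gm)$. By Lemma \ref{Lem:Divisible}, after enlarging $T$ and refining $S$, this is the class of $\rho^n$ for a 2-cocycle $\rho\in(T\otimes S^{\otimes3})^\times$. Replacing $\tau$ by $\tau/\rho$, we may assume that $\tau^n/\sigma$ has trivial class. Since $(\tau'/\tau'')^n=(\tau^n/\sigma)'/(\tau^n/\sigma)''$, the class of $\tau'/\tau''$ in $H^2(T\otimes T;\Gm)$ is torsion. By Gabber's theorem \cite{Gab} it is the class of an Azumaya algebra. So the twisted $T\otimes T$-modules form the category of modules over an Azumaya $T\otimes T$-algebra \cite[Thm 1.3.7]{Cal}. Such an algebra is finitely generated projective over $R$.
\end{proof}

\begin{theorem}\label{Thm:Main}
Let $R$ be a commutative ring. Every invertible cp-rigid tensor category over $R$ is \'etale locally Morita trivial, and $t$ restricts to an isomorphism
\[\Inv(R)\xrightarrow{\ \cong\ }H^3(R;\Gm)_{\mathrm{tors}}\,.\]
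Every finite invertible tensor category is cp-rigid, and every class in $\Inv(R)$ has a finite representative.
\end{theorem}

\begin{proof}
By Proposition \ref{Prop:ProperRigid}, the invertible cp-rigid categories are the proper ones, and these include the finite ones. They are locally trivial by Theorem \ref{Thm:LocalTriv}. The map $t$ is injective by Theorem \ref{Thm:Injective}, and it takes torsion values on $\Inv(R)$ by Proposition \ref{Prop:Torsion}. By Proposition \ref{Prop:Finite}, every torsion class is attained by a finite category.
\end{proof}

\section{Fields and examples}\label{Sec:Fields}

\subsection{Fields}

Let $\bb L/\bb K$ be a finite Galois extension with group $G$, and let $\omega\in Z^3(G;\bb L^\times)$. The fusion category $\Vec_{\bb L}^\omega(G)$ of \cite{SS} is the category of $\bb K$-linear $\bb L$-bimodules, with simple objects $\bb L_g$ and with associator twisted by $\omega$. It is invertible by \cite{SS}. We identify it with its Ind-completion.

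\begin{theorem}\label{Thm:Field}
Let $\s C$ be an invertible tensor category over a field $\bb K$. Suppose that $\s C$ has enough compact projectives and a nonzero finite dimensional object. Then $\s C$ is Morita equivalent to some $\Vec_{\bb L}^\omega(\Gal(\bb L/\bb K))$, and the class of $\omega$ in $H^3(\bb K;\Gm)$ is a complete Morita invariant.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem:Quotient}(i), $\s C$ contains a nonzero finite dimensional algebra $A$. The category ${}_A\s C_A$ is proper by Lemma \ref{Lem:Algebra}(ii). It is nonzero, so over a field it is faithful, and it is Morita equivalent to $\s C$ by Lemma \ref{Lem:Algebra}(i). Thus $[\s C]\in\Inv(\bb K)$. By Theorem \ref{Thm:Main}, it remains to compute $t(\s D)$ for $\s D=\Vec_{\bb L}^\omega(G)$.

Take $S=\bb L$, so that the Amitsur complex is the complex of Galois cochains. Let $\s M$ be the regular left $\s D$-module, with $\bb L=\End(\1)$ acting from the right. Then $\s M\simeq(\s D_{\bb L})_e$, where $e$ is the summand of $\1$ given by the diagonal idempotent of $\bb L\otimes_{\bb K}\bb L$. The $e$-bimodules form $\Vec_{\bb L}$, so $\s M$ is invertible. For $F$ we take the semilinear module equivalences $-\otimes\bb L_g$, and for $\varphi$ we take the isomorphisms induced by $\bb L_g\otimes\bb L_h\cong\bb L_{gh}$. The defect in \eqref{Eqn:Tetra} is then the associator. So $t(\s D)=\pm[\omega]$, with a sign that depends only on conventions, and every class arises in this way.
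\end{proof}

The hypotheses of Theorem \ref{Thm:Field} concern only the underlying category. They hold for the modules over any algebra that has a nonzero finite dimensional representation. They also hold whenever $\s C$ is the Ind-completion of a locally finite abelian category. Such a $\s C$ is a dualizable category of comodules, so it is generated by finite dimensional projective comodules \cite[Thm 1.3]{BCJ}.

\begin{remark}\label{Rem:Open}
We do not know whether every invertible tensor category is \'etale locally Morita trivial, even over $\bb C$. By Theorem \ref{Thm:Big}, this is the only obstacle to identifying the group of all invertible tensor categories over $R$ with $H^3(R;\Gm)$. Over a field, every representative of a counterexample would have to lack either enough compact projectives or nonzero finite dimensional objects.
\end{remark}

\subsection{Examples over rings}

The direct analogue of a multi-fusion category over $R$ has as its underlying category the modules over a separable, finitely generated projective algebra. Equivalently, it is finite with semisimple geometric fibers. Such categories see only part of $\Inv(R)$.

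\begin{proposition}\label{Prop:Separable}
Suppose $\s C$ is invertible, and its underlying category is that of modules over a separable, finitely generated projective $R$-algebra. Then $\s C$ is Morita trivial over a finite \'etale cover of $R$.
\end{proposition}

\begin{proof}
The unit is a lattice, so by separability it is compact projective. Hence $R'=\End(\1)$ is a commutative separable algebra that is finitely generated projective and nonzero in every fiber. So it is a finite \'etale cover. The diagonal idempotent of $R'\otimes R'$ cuts out a summand $e$ of the unit of $\s C_{R'}$, with $\End(e)=R'$. Let $\s D$ be the proper category of $e$-bimodules, in which $e$ is compact projective. In each geometric fiber $e$ is simple, so it generates the fiber of $\s D$ by Lemma \ref{Lem:Quotient}(ii). For compact projective $X\in\s D$, the map $\Hom(e,X)\otimes e\to X$ is thus a map of lattices that is invertible in every fiber, and so it is invertible. Therefore $\s D\simeq\Mod_{R'}$, and Lemma \ref{Lem:Algebra}(i) applies.
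\end{proof}

\begin{example}\label{Eg:SL2}
Let $R$ be the coordinate ring of $\mathrm{SL}_2$ over $\bb C$, whose space of complex points is homotopy equivalent to $S^3$. Since $R$ is regular, $H^2(R;\Gm)$ is torsion. The Kummer sequence and comparison with singular cohomology give $H^2(R;\Gm)=0$ and $H^3(R;\Gm)_{\mathrm{tors}}\cong\bb Q/\bb Z$. So $\Inv(R)\cong\bb Q/\bb Z$. Every finite \'etale cover of $R$ has a section, so by Proposition \ref{Prop:Separable} no nontrivial class has a separable representative.
\end{example}

\begin{example}\label{Eg:Sphere}
Let $R=\bb C[x_0,\dots,x_4]/(x_0+\dots+x_4-1,\ x_0x_1x_2x_3x_4)$, the boundary of the algebraic 4-simplex. The \'etale sheaf $\Gm$ is resolved by the sheaves of units on the faces. Each face is an affine space, whose $\Gm$-cohomology is $\bb C^\times$ in degree zero and vanishes otherwise. Hence
\[\BInv(R)\cong H^3(R;\Gm)\cong H^3(S^3;\bb C^\times)\cong\bb C^\times\,.\]
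The classes with a cp-rigid representative are exactly the roots of unity.
\end{example}

\end{document}
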